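\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\PL}{\mathrm{PL}_+[0,1]}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Finf}{\mathrm{F}_\infty}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\title[On the solvable quotients of finitely presented subgroups of $F$]{On the abelianisations and solvable quotients of finitely presented subgroups of the Thompson group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burillo, Nucinkis and Reeves asked whether every finitely presented subgroup of the Thompson group $F$ has torsion-free abelianisation. We show that the answer is negative: every infinite finitely generated abelian group is the abelianisation of a subgroup of $F$ of type $\Finf$. We then show that the answer becomes positive after passing to a subgroup of finite index. More precisely, if $H\leq F$ is of type $\FP_2$, then $H''$ is perfect and $H/H''$ is virtually abelian. Together these results determine the solvable quotients, and the residually finite quotients, of the finitely presented subgroups of $F$. They are exactly the finitely generated groups that are both metabelian and virtually abelian.
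\end{abstract}
\maketitle

\section*{Introduction}
The subgroups of the Thompson group $F$ have been studied intensively since Brin and Squier \cite{BS} proved that none of them is free of rank two. The finitely generated ones form a large class, which includes the iterated wreath products of copies of $\IZ$. The finitely presented ones are harder to come by. The basic examples are the Brown-Thompson groups $F_n$ \cite{Br} and their direct products, and it is natural to ask which features of these examples are shared by all finitely presented subgroups.

One such feature is that the abelianisation is free abelian. Guba and Sapir proved this for all diagram groups \cite{GuS}. It therefore holds for all closed subgroups of $F$ in the sense of Golan and Sapir \cite{GS2}, among them Jones's oriented subgroup \cite{Jo,GS1}. By contrast, Cleary's golden ratio group $F_\tau$ \cite{Cl} has abelianisation $\IZ^2\oplus\IZ/2$. In their study of $F_\tau$, Burillo, Nucinkis and Reeves recorded the following question, which arose at an Oberwolfach workshop in 2018 \cite[Question 1]{BNR}: does every finitely presented subgroup of $F$ have torsion-free abelianisation? A positive answer would have shown that $F_\tau$ does not embed in $F$. Hyde and Moore \cite{HM} later proved this non-embedding by a dynamical argument, which does not decide the question.

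More recently, Golan \cite{Go} analysed the finiteness properties of closed subgroups. For those with finitely many orbits on the dyadic rationals, she showed that type $\FP_2$ implies type $\Finf$. Here we must work with subgroups that are not closed. We answer the question of Burillo, Nucinkis and Reeves, and we describe the derived series of an arbitrary finitely presented subgroup of $F$.

After fixing notation in Section 1, we give the negative answer in Section 2. The abelianisations of the non-trivial finitely presented subgroups of $F$ turn out to be all the infinite finitely generated abelian groups (Theorem \ref{theo-ab}). The torsion comes from an element that rotates a colouring of the $n$-adic rationals. Section 3 contains a displacement lemma, which shows in passing that every finite quotient of a subgroup of $F$ is metabelian. Sections 4 and 5 prove the second main result: if $H\leq F$ is of type $\FP_2$, then $H''$ is perfect and $H/H''$ is virtually abelian (Theorem \ref{theo-der}). In particular, torsion disappears from the abelianisation in all sufficiently deep subgroups of finite index. In Section 6 we show that Theorem \ref{theo-der} is sharp, and so classify the virtually solvable and the residually finite quotients of the finitely presented subgroups of $F$ (Theorem \ref{theo-quot}).

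\section{Preliminaries and notation}
We write $\PL$ for the group of increasing piecewise linear homeomorphisms of $[0,1]$ with finitely many breakpoints. For $n\geq 2$, the Brown-Thompson group $F_n\leq\PL$ consists of the elements with breakpoints in $\IZ[1/n]$ and slopes in $n^{\IZ}$, and $F=F_2$. We use the following results of Brown \cite[Section 4]{Br}: {\it the group $F_n$ is of type $\Finf$, its abelianisation is $\IZ^n$, and its commutator subgroup is a non-abelian simple group.} A finite direct product of subgroups of $F$ embeds in $F$, by letting the factors act on disjoint dyadic intervals. General references on $F$ are \cite{CFP,Be}.

A group is of type $\FP_2$ if the trivial module $\IZ$ has a projective resolution whose terms in degrees $0,1,2$ are finitely generated. Type $\Finf$ implies finite presentability, which implies type $\FP_2$, which implies finite generation. Type $\Finf$ passes to subgroups of finite index, finite direct products and ascending HNN extensions.

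Groups act on the left and $[g,h]=ghg^{-1}h^{-1}$. The {\bf support} of an element or a subgroup of $\PL$ is the open set of points that it moves. The components of the support are called {\bf orbitals} in the case of a subgroup and {\bf bumps} in the case of an element. An element has finitely many bumps, so a finitely generated subgroup has finitely many orbitals. The following elementary facts about a subgroup $E\leq\PL$ will be used throughout.
\begin{enumerate}
\item[(P1)] If $J$ is an $E$-invariant open interval, every element of $E'$ is the identity near both ends of $J$, because one-sided slopes at a fixed point are homomorphisms. Hence, if $E$ is finitely generated and $a\in E'$, the closure of $\supp a$ lies in $\supp E$.
\item[(P2)] If $J$ is an orbital of $E$, every orbit in $J$ accumulates at both ends of $J$, because its infimum and supremum are fixed.
\item[(P3)] A finite $E$-orbit of points, or of pairwise disjoint intervals, has a single member. Hence a subgroup of finite index has the same support as $E$.
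\item[(P4)] If $E$ is finitely generated and $(\alpha,\beta)$ is an orbital, some element of $E$ has right slope different from $1$ at $\alpha$.
\end{enumerate}

\section{Subgroups with torsion in the abelianisation}
It is convenient to construct our examples on the real line. Let $d\geq1$ and $n=d+1$. Let $G_d$ be the group of increasing piecewise linear homeomorphisms $g$ of $\IR$ that have finitely many breakpoints, all in $\IZ[1/n]$, have slopes in $n^{\IZ}$, and agree with integer translations near $-\infty$ and near $+\infty$. We denote by $\lambda(g)$ the amount of the translation near $-\infty$, and by $G_d^c$ the subgroup of elements with bounded support. The group $G_1$ is the usual model of $F$ on the line \cite[Chapter 3]{Be}.

The first lemma uses the familiar replacement of an $n$-ary caret by a binary tree with $n$ leaves, cf. \cite{BCS}. For $n=3$ this is the substitution that identifies $F_3$ with the oriented subgroup \cite{GS1}.

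\begin{lemma}\label{lem-emb}
The group $G_d$ embeds in $F$.
\end{lemma}
\begin{proof}
Replace the $n$-ary digit $j<d$ by the binary word $1^j0$, and the digit $d$ by $1^d$. This defines an increasing homeomorphism $\psi$ of $[0,1]$, which we extend to $\IR$ by $\psi(x+1)=\psi(x)+1$. The map $\psi$ sends standard $n$-adic intervals to standard dyadic intervals. It conjugates the increasing affine map between two of the former to the affine map between their images.

Let $g\in G_d$, and choose an integer $m$ such that $[-m,m]$ contains its breakpoints. A fine enough subdivision of $[-m,m]$ into standard $n$-adic intervals is mapped by $g$, affinely on each piece, onto standard $n$-adic intervals. Since $\psi$ commutes with integer translations, $\psi g\psi^{-1}\in G_1$.
\end{proof}

From now on $d\geq 2$. Colour the points of $\IZ[1/n]$ by the ring homomorphism $\rho:\IZ[1/n]\to\IZ/d$, which sends $n$ to $1$. On each affine piece of $g\in G_d$ we have $\rho(g(x)-g(y))=\rho(x-y)$. Therefore $g$ rotates the colours:
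\begin{equation}\label{eq-rot}
\rho(g(x))=\rho(x)+\lambda(g)\qquad\text{for all }x\in\IZ[1/n].
\end{equation}
Let $R=\IZ[t]/(t^d-1)$ and $\fa=(t-1)R$. Both $\fa$ and $\fa^2$ are free abelian of rank $d-1$. As in \cite{BiS,St}, we add up the jumps of the slope colour by colour:
$$
\delta(g):=\sum_{x\in\IZ[1/n]}\log_n\frac{g'(x^+)}{g'(x^-)}\;t^{\rho(g(x))}.
$$
The jumps have sum zero, so $\delta(g)\in\fa$. The chain rule and \eqref{eq-rot} give
\begin{equation}\label{eq-coc}
\delta(gh)=\delta(g)+t^{\lambda(g)}\delta(h).
\end{equation}
Define $z\in G_d$ and $\Gamma_d\leq G_d$ by
$$
z(x):=\begin{cases}x-1&\text{if }x\leq0,\\ nx-1&\text{if }0\leq x\leq1,\\ x+d-1&\text{if }x\geq1,\end{cases}
\qquad\qquad \Gamma_d:=G_d^c\rtimes\langle z\rangle .
$$
By \eqref{eq-coc}, the restriction of $\delta$ to $G_d^c$ is a homomorphism, and $\delta(z^{-1}gz)=t\,\delta(g)$ for $g\in G_d^c$. Let $P$ be its kernel and $L$ its image. Then $L$ is an ideal of $R$ and
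$$
\Gamma_d/P\cong L\rtimes\IZ ,
$$
where a generator of $\IZ$ acts as multiplication by $t$.

\begin{proposition}\label{prop-gamma}
The group $\Gamma_d$ is of type $\Finf$, we have $\fa^2\subseteq L\subseteq\fa$, and $P$ is perfect.
\end{proposition}
\begin{proof}
The elements of $G_d$ supported in $[0,1]$ form a copy $B$ of $F_n$. The intervals $z^k[0,1]$, $k\geq 0$, increase and exhaust $\IR$. So $B\leq zBz^{-1}$ and $G_d^c=\bigcup_k z^kBz^{-k}$. Thus $\Gamma_d$ is an ascending HNN extension of $F_n$, and it is of type $\Finf$.

Let $s(x)=x+1$. Then $[s,z]\in G_d^c$ and $\delta(z)=t^{-1}-1$. By \eqref{eq-coc} we get $\delta([s,z])=(t-1)(t^{-1}-1)$, which generates the ideal $\fa^2$.

Finally, consider the homomorphism
$$
\theta:B\to\fa\oplus\IZ^2,\qquad \theta(g)=\big(\delta(g),\log_ng'(0^+),\log_ng'(1^-)\big).
$$
Conjugation by a suitable power of $z^d$ carries any element of $G_d^c$ to one with support in a compact subset of $(0,1)$, and does not change $\delta$. So the image of $\theta$ contains $L\oplus0$. Its projection to $\IZ^2$ has rank two, so the image has rank $(d-1)+2=n$. As $B/B'\cong\IZ^n$, it follows that $\ker\theta=B'$. Hence $P$ is a union of conjugates of the perfect group $B'$.
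\end{proof}

\begin{example}
For $d=2$ we have $L\cong\IZ$, and $t$ acts on it as $-1$. Thus $\Gamma_2$ maps onto the fundamental group of the Klein bottle with perfect kernel, and its abelianisation is $\IZ\oplus\IZ/2$. The subgroup $\Gamma_2\times\IZ$ of $F$ has the same abelianisation as $F_\tau$.
\end{example}

\begin{theorem}\label{theo-ab}
Every infinite finitely generated abelian group is the abelianisation of a subgroup of $F$ of type $\Finf$. No other group is the abelianisation of a non-trivial finitely generated subgroup of $F$.
\end{theorem}
\begin{proof}
The second statement follows from (P4). For the first, take a group $\IZ^r\oplus\IZ/m_1\oplus\cdots\oplus\IZ/m_l$ with $r\geq1$ and all $m_k\geq2$. Since $\IZ^r\leq F$, we may assume that $l\geq 1$. Put $d_0=1$, $d_k=m_1\cdots m_k$, $d=d_l$ and
$$
p_k(t):=\frac{t^{d_k}-1}{t^{d_{k-1}}-1}\qquad(1\leq k\leq l).
$$
These are monic integer polynomials with $p_k(1)=m_k$. Their product is the separable polynomial $(t^d-1)/(t-1)$, so $\fa\otimes\IQ\cong\bigoplus_k\IQ[t]/(p_k)$. By Proposition \ref{prop-gamma}, $L$ is a lattice in this space. Multiplying the lattice $\bigoplus_k\IZ[t]/(p_k)$ by a suitable integer, we get an isomorphic submodule $M\subseteq L$ of finite index.

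Let $H$ be the preimage of $M\rtimes\IZ$ in $\Gamma_d$. It has finite index, so it is of type $\Finf$, and it embeds in $F$ by Lemma \ref{lem-emb}. Since $P$ is perfect,
$$
H/H'\cong\IZ\oplus M/(t-1)M\cong\IZ\oplus\bigoplus_k\IZ/m_k .
$$
The group $H\times\IZ^{r-1}$ is as required.
\end{proof}

\section{A displacement lemma}
We now look for restrictions on quotients. Moving a compact set off itself inside one orbital is a basic tool of Brin and Squier \cite{BS}. We need to do it in several orbitals at once, and we include a short proof.

\begin{lemma}\label{lem-disp}
Let $N\leq\PL$ and let $C$ be a compact subset of $\supp N$. Then $gC\cap C=\emptyset$ for some $g\in N$.
\end{lemma}
\begin{proof}
The set $C$ meets finitely many orbitals $J_1,\dots,J_r$ of $N$, and each $C_i=C\cap J_i$ is compact. Fix $m>2r$. We choose subsets $T_1,\dots,T_r\subseteq N$ of size $m$ in turn. Take a compact interval $D_i\subseteq J_i$ containing $T_{i-1}\cdots T_1C_i$. By (P2) we can choose $T_i$ so that the intervals $uD_i$, $u\in T_i$, are pairwise disjoint.

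Let $u=u_r\cdots u_1$ and $v=v_r\cdots v_1$, where all $u_i,v_i\in T_i$ are chosen independently and uniformly. Fix $i$ and condition on all the factors other than $u_i$ and $v_i$. Then $uC_i\subseteq pu_iD_i$ and $vC_i\subseteq qv_iD_i$ for fixed $p,q\in N$. Two families of $m$ pairwise disjoint compact intervals have at most $2m$ intersecting pairs, since in each such pair one interval contains the left end of the other. So $uC_i$ meets $vC_i$ with probability at most $2/m<1/r$. For some choice, therefore, $uC\cap vC=\emptyset$, and we take $g=v^{-1}u$.
\end{proof}

Applying the lemma to larger and larger compact sets, we see that $C$ has any finite number of pairwise disjoint translates.

\begin{lemma}\label{lem-normal}
Let $H\leq\PL$ and let $N$ be a normal subgroup of $H$. If the closures of the supports of $a,b\in H$ lie in $\supp N$, then $[a,b]\in N$. In particular, if $H$ is finitely generated and $\supp N$ contains every orbital of $H$ on which $H'$ acts non-trivially, then $H''\leq N$.
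\end{lemma}
\begin{proof}
By Lemma \ref{lem-disp}, there is $g\in N$ such that $a$ and $gbg^{-1}$ have disjoint supports. They commute, so $a$ and $b$ commute modulo $N$. By (P1), under the last hypothesis this applies to all $a,b\in H'$.
\end{proof}

\begin{proposition}\label{prop-sec}
Let $Q$ be a quotient of a subgroup of $\PL$. If $Q$ is finitely generated with finite abelianisation, or if $Q$ is residually finite, then $Q$ is metabelian.
\end{proposition}
\begin{proof}
The second case follows from the first, applied to the finite quotients of $Q$. In the first case write $Q=H/N$ with $H\leq\PL$ finitely generated, and let $(\alpha,\beta)$ be an orbital of $H$. By (P4), the right slope at $\alpha$ is a homomorphism onto an infinite abelian group, so it is non-trivial on $N$. The set of $N$-fixed points in $(\alpha,\beta)$ is then $H$-invariant and does not accumulate at $\alpha$. By (P2) it is empty. Thus $\supp N=\supp H$, and Lemma \ref{lem-normal} applies.
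\end{proof}

\section{The orbitals of a subgroup of type $\FP_2$}
In this section and the next, $H$ is a subgroup of $F$ of type $\FP_2$. For $x\in(0,1)$, let $H_x^+$ be the subgroup of elements that are the identity on some interval $[x,x+\varepsilon]$. For an open interval $U$, let $H_U$ be the subgroup of elements that are the identity on $U$.

The next lemma is the only place where the hypothesis $\FP_2$ is used beyond finite generation. It is modelled on the condition of finitely many orbits on pairs for wreath products \cite{Co,BCK}. The cocycle in its proof is a variant of the one used by Farley \cite{Fa}.

\begin{lemma}\label{lem-cup}
Let $a\in H'$ and let $x$ be the left end of a bump of $a$. Then $H'H_x^+$ has finite index in $H$.
\end{lemma}
\begin{proof}
The point $x$ lies in $(0,1)$ by (P1). It is rational, because $a$ fixes it and $a'(x^+)\neq1$. Choose a positive integer $q$ with $qx\in\IZ[1/2]$. The group $F$ acts on
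$$
X:=\{(y,m)\mid y\in(0,1),\ qy\in\IZ[1/2],\ m\in\IZ\}
$$
by $f(y,m)=(f(y),m-\log_2f'(y^+))$. The stabiliser in $H$ of $\xi:=(x,0)$ is $H_x^+$. Put $X_y=\{y\}\times\IZ$ and
$$
S:=\{(y,m)\in X\mid 2^mqy\in\IZ\}.
$$

Let $f\in F$. If $f(u)=2^ku+e$ just to the right of $y$, then
$$
2^{m-k}qf(y)=2^mqy+2^{m-k}qe .
$$
Only finitely many pairs $(k,e)$ occur and each $e$ is dyadic, so the last term is an integer for all $m$ greater than some $m_0$ depending only on $f$. Only finitely many points of $S$ have $m\leq m_0$. Hence $fS\setminus S$ is finite, and the same argument applies to $f^{-1}$. Thus $c(f):=1_{fS}-1_S$ is a $1$-cocycle with values in the permutation module $\IZ[X]$.

Each set $S\cap X_y$ is a half-line in $X_y$. Suppose that $f$ fixes $y$. If $f'(y^+)=1$, then $c(f)$ vanishes on $X_y$. Otherwise the restriction of $c(f)$ to $X_y$ is, up to sign, the indicator function of a fundamental domain $D_f$ for the action of $\langle f\rangle$ on $X_y$.

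The cup product $\omega(g,h):=c(g)\otimes gc(h)$ is a $2$-cocycle of $H$ with values in
$$
\IZ[X\times X]=\bigoplus_O\IZ[O],
$$
where $O$ runs over the $H$-orbits on $X\times X$. Since $H$ is of type $\FP_2$, the class of $\omega$ is represented by a homomorphism from a finitely generated module. Its image lies in finitely many summands. Therefore the component $\omega_O$ is a coboundary for all but finitely many $O$.

Let $C$ be the closure of $\supp a$, and call $h\in H$ {\it displacing} if $hC\cap C=\emptyset$. For such an $h$, let $O$ be the orbit of $(\xi,h\xi)$. We claim that $\omega_O$ is not a coboundary. Put $b=hah^{-1}$ and $y=h(x)$. Then $a$ and $b$ commute, $a$ is the identity near $y$, and $b$ is the identity near $x$. Let $\sigma:\IZ[O]\to\IZ$ be the sum of the coefficients over $O\cap(X_x\times X_y)$. It is invariant under $\langle a,b\rangle$. If $\omega_O$ were a coboundary, then $\sigma\omega_O$ would restrict to a coboundary with trivial coefficients on this abelian group, and so would be symmetric. However,
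$$
\sigma\omega_O(b,a)=0,\qquad \sigma\omega_O(a,b)=\pm\,|O\cap(D_a\times D_b)| ,
$$
where $D_a\subseteq X_x$ and $D_b\subseteq X_y$. The last number is non-zero, because $a^ib^j(\xi,h\xi)=(a^i\xi,b^jh\xi)$ lies in $D_a\times D_b$ for suitable $i,j$. This proves the claim.

So the pairs $(\xi,h\xi)$ with $h$ displacing lie in finitely many orbits. Equivalently, the displacing elements lie in finitely many double cosets of $H_x^+$. Hence they have finite image in the abelian group $H/H'H_x^+$. Now let $h\in H$ be arbitrary. By (P1) and Lemma \ref{lem-disp}, some $g\in H$ moves $C\cup hC$ off itself. Then $g$ and $gh$ are both displacing, and $h=g^{-1}(gh)$. It follows that $H/H'H_x^+$ is finite.
\end{proof}

Call an orbital of $H$ {\bf non-abelian} if $H'$ acts non-trivially on it. The arguments about minimal sets and contraction in the next proof are standard for actions on the line, cf. \cite{DNR}.

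\begin{proposition}\label{prop-orb}
Let $\Omega$ be a non-abelian orbital of $H$.
\begin{enumerate}
\item The group $H'$ has no fixed point in $\Omega$.
\item There is a smallest non-empty $H$-invariant closed subset $Y$ of $\Omega$. A normal subgroup of $H$ that acts non-trivially on $Y$ has no fixed point in $\Omega$.
\item There is an open interval $U\subseteq\Omega$ such that $H'H_U$ has finite index in $H$ and every compact subset of $\Omega$ is mapped into $U$ by some element of $H'$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Take a bump in $\Omega$ of an element of $H'$. Let $x$ be its left end and $J$ the orbital of $H'$ containing it. The group $H$ permutes the orbitals of $H'$, so $H'H_x^+$ preserves $J$. By Lemma \ref{lem-cup} and (P3), $H$ fixes the ends of $J$. Hence $J=\Omega$.

(2) Let $H_0$ be any subgroup of finite index containing $H'$. It is finitely generated and has no fixed point in $\Omega$, so some compact interval of $\Omega$ meets all its orbits in $\Omega$. By Zorn's lemma there is a minimal non-empty closed $H_0$-invariant set $Y\subseteq\Omega$. If $Y$ had an isolated point, then by minimality it would be discrete, hence ordered like $\IZ$. By (P1), $H'$ would then fix $Y$, contrary to (1). So $Y$ is perfect.

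Let $p$ lie in a component $(y_1,y_2)$ of $\Omega\setminus Y$. Every $y\in Y$ is a limit of distinct points $h_k(y_1)$ with $h_k\in H_0$. The intervals $h_k(y_1,y_2)$ are disjoint, so their lengths tend to $0$ and $h_k(p)\to y$. Thus every non-empty closed $H_0$-invariant subset of $\Omega$ contains $Y$. Since $H_0$ is normal, $Y$ is $H$-invariant. Hence it is also the smallest such set for $H$, and it does not depend on $H_0$. The last assertion follows by considering the fixed set of the normal subgroup.

(3) By (1), some $a\in H'$ moves a point of $Y$. Let $(x,x')$ be the leftmost bump of $a$ that meets $Y$. By (P1) and (P2), $x$ lies in $\Omega$ and is a limit of points of $Y$ from the right. By Lemma \ref{lem-cup}, and since $H/H'$ is a finitely generated abelian group, there is an interval $U=(x,x+\varepsilon)\subseteq\Omega$ for which $H_0:=H'H_U$ has finite index. For $p\in Y$ put
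$$
\phi(p):=\sup\{p'\in\Omega\mid p'\geq p\text{ and }h[p,p']\subseteq U\text{ for some }h\in H_0\}.
$$
The interval $U$ meets $Y$ and $H_0$ acts minimally on $Y$, so $\phi(p)>p$. The map $\phi$ is non-decreasing and $H_0$-equivariant.

Suppose that $\phi(Y)\subseteq\Omega$. The closure of $\phi(Y)$ then contains $Y$, so $\phi(p)\in(x,x')$ for some $p\in Y$. The point $\phi(x)$ is fixed by $a$ and greater than $x$, so $\phi(x)\geq x'$, and hence $p<x$. By the choice of the bump, $a$ fixes $p$. But $a$ moves $\phi(p)$, a contradiction.

Therefore $\phi(p)$ is the right end of $\Omega$ for some $p\in Y$, and hence for all points of the orbit $H_0p$. By (P2), every compact $C\subseteq\Omega$ satisfies $hC\subseteq U$ for some $h\in H_0$. Write $h=fk$ with $f\in H_U$ and $k\in H'$. Then $kC=f^{-1}hC=hC\subseteq U$.
\end{proof}

Keep $\Omega$ and $Y$ as above. We say that elements or subgroups of $H$ {\bf commute on $Y$} if their restrictions to $Y$ commute. An orbital $J\subseteq\Omega$ of a subgroup $E\leq H$ is {\bf essential} if $E'$ moves a point of $J\cap Y$. The next lemma turns commutation into disjointness.

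\begin{lemma}\label{lem-comm}
Suppose that $g\in H$ and $E\leq H$ commute on $Y$.
\begin{enumerate}
\item The group $E$ preserves every bump of $g$ that meets $Y$.
\item If $J$ is an essential orbital of $E$, then $g$ fixes the points of $J\cap Y$ and the ends of $J$.
\item If $E_1,E_2\leq H$ commute on $Y$, then every essential orbital of $E_1$ is disjoint from every essential orbital of $E_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By (P2), the ends of a bump meeting $Y$ lie in $Y\cup\partial\Omega$. So these bumps are exactly the components of $\Omega\setminus(Y\cap\Fix g)$ that meet $Y$. The group $E$ permutes these finitely many intervals, and (P3) applies.

(2) Suppose that a bump $W$ of $g$ meets $J\cap Y$. By (1), $J\subseteq W$. An element of $E'$ is the identity near the left end of $W$ and commutes with $g$ on $Y$. Powers of $g$ carry each point of $W\cap Y$ arbitrarily close to that end. So $E'$ fixes $W\cap Y$ pointwise, which is impossible as $J$ is essential. The ends of $J$ are limits of points of $J\cap Y$, so $g$ fixes them too.

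(3) Let $J_1,J_2$ be such orbitals. By (2), $E_2$ fixes the ends of $J_1$ and the points of $J_1\cap Y$. If $J_2$ met $J_1$, it would lie in $J_1$ and miss $Y$, which is absurd.
\end{proof}

\begin{corollary}\label{cor-perf}
The groups $H''$ and $H'''$ have no fixed point in any non-abelian orbital, and $H''=H'''$.
\end{corollary}
\begin{proof}
Let $N\leq H'$ be a normal subgroup of $H$ without fixed points in $\Omega$. Some $a\in N$ has a bump meeting $Y$, and the ends of this bump lie in $\Omega$. If $N$ were abelian on $Y$, it would fix these ends by Lemma \ref{lem-comm}(1). So $N'$ acts non-trivially on $Y$, and by Proposition \ref{prop-orb}(2) it has no fixed point in $\Omega$. Apply this first to $H'$ and then to $H''$. Lemma \ref{lem-normal} now gives $H''\leq H'''$.
\end{proof}

\section{The derived series of a subgroup of type $\FP_2$}
It remains to understand $H/H''$. This quotient need not embed in the product of the corresponding quotients for the separate orbitals, so we have to treat linked orbitals together.

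Let $\Omega_1,\dots,\Omega_r$ be the non-abelian orbitals of $H$. Let $Y_j\subseteq\Omega_j$ be the set given by Proposition \ref{prop-orb}, and $N_j$ the kernel of the action of $H$ on $Y_j$. For $A\subseteq\{1,\dots,r\}$ put $\Omega_A=\bigcup_{j\in A}\Omega_j$, let $H(A)$ be the restriction of $H$ to $\Omega_A$, and set
$$
Q_A:=H(A)/H(A)'' .
$$

\begin{lemma}\label{lem-split}
Let $i\in A$, $B=\{j\in A\mid N_i\leq N_j\}$ and $D=A\setminus B$. Then $Q_A$ embeds in $Q_B\times Q_D$.
\end{lemma}
\begin{proof}
Let $K$ be the normal subgroup of $H$ consisting of the elements of $H''$ that are trivial on $\Omega_D$. By Proposition \ref{prop-orb}(2), $N_i$ has no fixed point in $\Omega_D$. Given $a,b\in H'$, Lemma \ref{lem-disp} therefore provides $g\in N_i$ such that $a$ and $gbg^{-1}$ have disjoint supports in $\Omega_D$. Then $[a,gbg^{-1}]$ lies in $K$, and it agrees with $[a,b]$ on $Y_j$ for all $j\in B$. By Corollary \ref{cor-perf}, $K$ acts non-trivially on each such $Y_j$, so it has no fixed point in $\Omega_B$. By Lemma \ref{lem-normal}, applied in $H(B)$, the group $K$ restricts onto $H(B)''$.

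Suppose now that $h\in H$ has trivial image in $Q_B$ and in $Q_D$. Multiplying by an element of $H''$, we can make it trivial on $\Omega_D$. Multiplying next by an element of $K$, we can make it trivial on $\Omega_B$ as well. So $h$ has trivial image in $Q_A$.
\end{proof}

\begin{lemma}\label{lem-linked}
Suppose that $i\in B$ and $N_i\leq N_j$ for all $j\in B$. Then $Q_B$ is virtually abelian.
\end{lemma}
\begin{proof}
Write $\Omega=\Omega_i$. By hypothesis, elements that commute on $\Omega$ commute on $Y_j$ for every $j\in B$. Let $U\subseteq\Omega$ be given by Proposition \ref{prop-orb}(3), put $H_0=H'H_U$, and let $Q_0$ be the image of $H_0$ in $Q_B$. It has finite index.

We first enlarge an arbitrary $h\in H$ to a subgroup $E_h$. For each $j\in B$, choose two elements of $H'$ whose commutator moves a point of $Y_j$, using Corollary \ref{cor-perf}. Choose a compact interval $C_j\subseteq\Omega_j$ that contains this point and meets every bump of $h$ in $\Omega_j$. By Lemma \ref{lem-disp}, some $e\in H'$ moves $\bigcup_jC_j$ off itself. Let $E_h$ be generated by $h$, by $e$ and by the chosen pairs. Each $C_j$ lies in a bump of $e$. Hence $\supp h\cap\Omega_j$ lies in a single essential orbital $J_j(h)$ of $E_h$. If $h$ is the identity near an end of $\Omega$, then by (P1) the support of $E_h$ in $\Omega$ is bounded away from that end.

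\smallskip
{\it Step 1. Let $g\in H_U$, and let $h\in H$ be the identity near both ends of $\Omega$. Then $g$ commutes on $\Omega_B$ with $khk^{-1}$ for some $k\in H'$.}

The set $\supp E_h\cap\Omega$ has compact closure $C\subseteq\Omega$. Let $m$ exceed the number of bumps of $g$. By Lemma \ref{lem-disp} and Proposition \ref{prop-orb}(3), there are $k_1,\dots,k_m\in H'$ such that the sets $k_lC$ are pairwise disjoint and lie in $U$. The groups $k_lE_hk_l^{-1}$ commute with each other and with $g$ on $\Omega$, hence on every $Y_j$ with $j\in B$. By Lemma \ref{lem-comm}, the intervals $k_lJ_j(h)$ are pairwise disjoint and $g$ fixes their ends. So each bump of $g$ meets at most one of them. For some $l$, therefore, $\supp g$ misses $k_lJ_j(h)$ for all $j\in B$, and we take $k=k_l$.

\smallskip
{\it Step 2. Every $h\in H_0$ that is the identity near both ends of $\Omega$ has central image in $Q_0$.}

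Suppose first that $h\in H'$. Then $khk^{-1}$ and $h$ have the same image in $Q_B$ for all $k\in H'$. So this image commutes with that of $H'$ and, by Step 1, with that of $H_U$. Thus $Q_B'$ is central in $Q_0$. It follows that $khk^{-1}$ and $h$ have the same image for all $h\in H_0$ and $k\in H'$. The general case now follows from Step 1 in the same way.

\smallskip
{\it Step 3. Let $g,h\in H_0$, with $g$ the identity near the right end of $\Omega$ and $h$ the identity near the left end. Then their images in $Q_0$ commute.}

Since $H'$ has no fixed point in $\Omega$, some $k\in H'$ moves $\supp E_h\cap\Omega$ to the right of $\supp E_g\cap\Omega$. Then $E_g$ and $kE_hk^{-1}$ commute on $\Omega$, hence on every $Y_j$ with $j\in B$. By Lemma \ref{lem-comm}(3), $J_j(g)$ and $kJ_j(h)$ are disjoint. So $g$ and $khk^{-1}$ commute on $\Omega_B$, and $khk^{-1}$ has the same image as $h$.

\smallskip
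To conclude, let $\Lambda\leq\IZ^2$ be the image of $H_0$ under the logarithms of the slopes at the two ends of $\Omega$. By Step 2, the quotient of $Q_0$ by its centre is a quotient of $\Lambda$. If $\Lambda$ is cyclic, $Q_0$ is abelian. Otherwise $\Lambda$ contains vectors $(p,0)$ and $(0,q)$ with $p,q\neq0$. Their lifts to $H_0$ have commuting images by Step 3. Together with the centre, these images generate an abelian subgroup of finite index in $Q_0$.
\end{proof}

\begin{theorem}\label{theo-der}
Let $H$ be a subgroup of $F$ of type $\FP_2$, for instance a finitely presented subgroup. Then $H''$ is perfect and $H/H''$ is virtually abelian. Moreover, $H''$ is contained in every subgroup of finite index.
\end{theorem}
\begin{proof}
The group $H''$ is perfect by Corollary \ref{cor-perf}. By Lemmas \ref{lem-split} and \ref{lem-linked} and induction on $|A|$, every $Q_A$ is virtually abelian. Take $A=\{1,\dots,r\}$. The group $H'$ acts faithfully on $\Omega_A$, so $H/H''$ embeds in $H/H'\times Q_A$. The last statement follows from (P3) and Lemma \ref{lem-normal}, applied to the normal core of the subgroup.
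\end{proof}

We obtain the virtual positive answer to the question of Burillo, Nucinkis and Reeves.

\begin{corollary}
Every subgroup $H\leq F$ of type $\FP_2$ has a subgroup $H_1$ of finite index such that all subgroups of finite index in $H_1$ have free abelian abelianisation, of one and the same rank.
\end{corollary}
\begin{proof}
Let $H_1/H''$ be a free abelian subgroup of finite index in $H/H''$. A subgroup $H_2$ of finite index in $H_1$ contains the perfect group $H''$. So $H_2'=H''$, and $H_2/H_2'$ has finite index in $H_1/H''$.
\end{proof}

\begin{remark}
Finite generation is not enough in Theorem \ref{theo-der}. For the subgroup $(\IZ\wr\IZ)\wr\IZ$ of $F$, the second derived subgroup is abelian and non-trivial, and the quotient by it is not virtually abelian.
\end{remark}

\section{On the quotients of finitely presented subgroups}
We return to the groups $\Gamma_d$ and show that they account for everything that Theorem \ref{theo-der} allows.

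\begin{proposition}\label{prop-real}
Every finitely generated group $Q$ that is metabelian and virtually abelian is a quotient of a subgroup of $F$ of type $\Finf$.
\end{proposition}
\begin{proof}
Let $A_0$ be an abelian subgroup of finite index in $Q$. It centralises a subgroup of finite index in the finitely generated abelian group $Q'$, so it acts on $Q'$ through a finite group. Let $A_1$ be the kernel of this action. Then $A=A_1Q'$ is an abelian normal subgroup, and $C=Q/A$ is finite abelian.

Write $Q$ as a quotient of a finitely generated free group $\Phi$, and let $\Psi$ be the preimage of $A$. Then $\Phi/\Psi'$ maps onto $Q$. Replacing $Q$ by $\Phi/\Psi'$ and $A$ by $\Psi/\Psi'$, we may assume that $A$ is free abelian. Since $H^2(C,A\otimes\IQ)=0$, the group $Q$ embeds in $(A\otimes\IQ)\rtimes C$.

The $C$-module $A\otimes\IQ$ is a finite sum of cyclotomic fields $\IQ(\zeta_i)$. Here $\zeta_i$ is a root of unity of order $d_i$, and $c\in C$ acts as $\zeta_i^{\chi_i(c)}$ for a homomorphism $\chi_i:C\to\IZ/d_i$. After clearing denominators, $Q$ is a subgroup of finite index in $(\bigoplus_i\IZ[\zeta_i])\rtimes C$. The map $((v_i)_i,c)\mapsto(c,(v_i,\chi_i(c))_i)$ embeds the latter group with finite index in
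$$
\Pi:=C\times\prod_i\big(\IZ[\zeta_i]\rtimes\IZ/d_i\big).
$$

The factor $C$, and the factors with $d_i=1$, are quotients of free abelian groups of finite rank. Let $d=d_i\geq2$. By Proposition \ref{prop-gamma}, a subgroup of finite index in $\Gamma_d$ maps onto $\fa^2\rtimes\IZ$. As a module, $\fa^2\cong\IZ[t]/(1+t+\dots+t^{d-1})$, so this group maps onto $\IZ[\zeta_i]\rtimes\IZ/d$. Taking the direct product, we get a subgroup of $F$ of type $\Finf$ that maps onto $\Pi$. The preimage of $Q$ has finite index in it, and is the required subgroup.
\end{proof}

\begin{theorem}\label{theo-quot}
Let $Q$ be a group that is virtually solvable, or residually finite, or has finite abelianisation. The following are equivalent.
\begin{enumerate}
\item $Q$ is a quotient of a subgroup of $F$ of type $\Finf$.
\item $Q$ is a quotient of a finitely presented subgroup of $F$.
\item $Q$ is a quotient of a subgroup of $F$ of type $\FP_2$.
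\item $Q$ is finitely generated, metabelian and virtually abelian.
\end{enumerate}
\end{theorem}
\begin{proof}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ are clear, and $(4)\Rightarrow(1)$ is Proposition \ref{prop-real}. Let $Q$ be a quotient of a subgroup $H\leq F$ of type $\FP_2$. By Theorem \ref{theo-der}, it is enough to show that $H''$ has trivial image. If $Q$ is residually finite or has finite abelianisation, this is Proposition \ref{prop-sec}. If $Q$ has a solvable subgroup of finite index, then by Theorem \ref{theo-der} the image of $H''$ lies in that subgroup and is perfect, hence trivial.
\end{proof}

Propositions \ref{prop-sec} and \ref{prop-real} also settle the case of finite groups without any finiteness hypothesis on the subgroup.

\begin{corollary}
A finite group is a quotient of a subgroup of $F$ if and only if it is metabelian.
\end{corollary}

The proof of Lemma \ref{lem-cup} relies on the dyadic structure of $F$, and our arguments say nothing about the relations of $H''$. We leave the following questions open.

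\begin{problem}
Does Theorem \ref{theo-der} hold for all subgroups of $\PL$ of type $\FP_2$?
\end{problem}

\begin{problem}
Is every subgroup of $F$ of type $\FP_2$ finitely presented?
\end{problem}

\end{document}
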